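\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\cA{{\mathcal A}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}
\def\bU{{\mathbf U}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Irregularity on the unbounded worm]{A short proof of the irregularity
of the Bergman projection on the unbounded worm domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krantz, Peloso and Stoppato proved that the Bergman projection of the
unbounded Diederich--Forn\ae ss worm domain preserves no Sobolev space $W^s$
with $s>0$ and no Lebesgue space $L^p$ with $p\neq2$. We give a short proof of
their theorem in which the Bergman kernel is never computed. A one-parameter
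group of automorphisms, continued to complex values of the parameter, equates
certain off-diagonal values of the kernel with diagonal ones. These are bounded
from below by means of a single square-integrable holomorphic function.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the Bergman projection of the unbounded worm domain
\[
\cW=\big\{(z_1,z_2)\in\bbC^2:\ \big|z_1-e^{i\log|z_2|^2}\big|<1,\ z_2\neq0\big\}\,.
\]
This domain is the union of the smoothly bounded pseudoconvex worms $\cW_\mu$,
$\mu>0$, of Diederich and Forn\ae ss \cite{DF}, which are obtained from $\cW$ by
keeping the portion where $\big|\log|z_2|^2\big|\le\mu$ and capping it off. The
boundary of $\cW$ contains the {\em critical annulus}
$\cA=\{(0,z_2):z_2\neq0\}$.

Let $A^2(\cW)$ be the space of holomorphic functions in $L^2(\cW)$, taken with
respect to the Lebesgue measure $dV$, and let $\cP:L^2(\cW)\to A^2(\cW)$ be the
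orthogonal projection. The Bergman kernel $K(z,w)=K_w(z)$ is holomorphic in $z$,
antiholomorphic in $w$, and determined by the conditions $K_w\in A^2(\cW)$ and
$f(w)=\la f,K_w\ra$ for $f\in A^2(\cW)$; see \cite[\S1.4]{Kr}.

The study of irregularity on worm domains began with Kiselman \cite{Ki}, who
treated a non-smooth truncation of $\cW$. Barrett \cite{Ba} then showed that the
Bergman projection of $\cW_\mu$ fails to preserve $W^s(\cW_\mu)$ for
$s\ge\pi/(2\mu)$, and Christ \cite{Ch} that it fails to preserve
$C^\infty(\overline{\cW}_\mu)$. For $\cW$ itself, Krantz, Peloso and Stoppato
\cite[Theorem 1.1]{KPS} established irregularity for all $s>0$ and all $p\neq2$.
They decompose $A^2(\cW)$ into a sequence of weighted Bergman spaces on a
half-plane and compute the kernel of each by a Paley--Wiener theorem and Gamma
function identities. They then estimate these kernels with respect to the index,
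expand them at infinity, and sum the resulting series to find the behavior of $K$
near $\cA$. We know of no other proof. The extension to smooth unbounded worms by
Krantz, Monguzzi, Peloso and Stoppato \cite{KMPS} relies on the results of
\cite{KPS}.

\medskip

Here we reprove the theorem of \cite{KPS} without any of these steps, in the
following precise form.

\begin{Thm}\label{main}
There is no $s>0$ for which $\cP$ maps $W^s(\cW)$ into itself, and no $p\neq2$
for which $\cP$ maps $L^p(\cW)$ into itself. In fact, for every $w\in\cW$ the
function $K_w$ belongs to $\cP\big(C_0^\infty(\cW)\big)$, and:
\begin{itemize}
\item[(i)] $K_w\notin L^p(\cW)$ for $0<p\le\infty$, $p\neq2$;
\item[(ii)] if $U$ is any open neighborhood of the point $(0,w_2)\in\cA$, then
$K_w\notin L^p(\cW\cap U)$ for $p>2$ and $K_w\notin W^s(\cW\cap U)$ for $s>0$.
\end{itemize}
\end{Thm}

Part (ii) shows, as does \cite{KPS}, that regularity is already lost at smooth
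boundary points. It also makes the choice of definition of $W^s(\cW)$ immaterial
(restriction from $\bbR^4$, interpolation, or Slobodeckij norm), since we only use
the restriction of $K_w$ to a bounded Lipschitz subdomain.

The idea is to follow $K_w$ along one complex curve $t\mapsto T_tw$,
$\Im t\ge0$, where the maps $T_t$ are linear and are automorphisms of $\cW$ for
real $t$. After multiplication by a Jacobian this gives a bounded holomorphic
function $g$ on the upper half-plane. If (i) or (ii) were false, $g$ would decay
exponentially along a real half-line or along a sequence on the imaginary axis.
Both possibilities are excluded by a polynomial lower bound for $|g(iy)|$, which
comes from the identity
\[
\big|K(T_{2iy}w,w)\big|=K(T_{iy}w,T_{iy}w)\,,\qquad y\ge0\,.
\]

Several ingredients have appeared before. The functions $L$ and $F$ of
Lemma \ref{example} are taken from \cite[Lemma 2.2, Proposition 2.3]{KPS}; we
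verify what we need about them. The maps $T_t$ with $t$ real are used in
\cite{KMPS}, and dilations of $z_1$ are central to \cite{Ba}. The identity above is
an analogue of the familiar fact that the Bergman kernel of a tube domain depends
only on $z-\overline w$, and it could also be read off from the series in
\cite{KPS}. Writing $K_w$ as the projection of a test function is a device of
Kerzman \cite{Ke}, also used in \cite{KPS}. Our contribution is to derive the
identity from symmetry alone and to observe that it can replace the asymptotic
analysis of $K$.

\section{Two elementary facts about $\cW$}

Put $\sigma(z)=z_1e^{-i\log|z_2|^2}$ and $\Delta=\{\zeta\in\bbC:|\zeta-1|<1\}$,
so that
\[
\cW=\{z:\ z_2\neq0,\ \sigma(z)\in\Delta\}\,.
\]
Let $\bU$ be the open upper half-plane. For $t=x+iy\in\bbC$ define
\[
T_tz=\big(e^{2it}z_1,\,e^tz_2\big)\,,\qquad J(t)=\det T_t=e^{(1+2i)t}\,.
\]
Then $T_tT_{t'}=T_{t+t'}$ and $|J(t)|=e^{x-2y}$.

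\begin{lem}\label{semigroup}
If $t\in\overline{\bU}$ then $T_t\cW\subseteq\cW$, and if $t\in\bbR$ then $T_t$
is an automorphism of $\cW$. Moreover, let $B\subseteq\cW$ be a ball with center
$w$. For $f$ holomorphic on $\cW$, $t\in\overline{\bU}$ and $0<p\le\infty$,
\begin{equation}\label{mean}
|f(T_tw)|\le V(B)^{-1/p}\,|J(t)|^{-2/p}\,\|f\|_{L^p(T_tB)}\,.
\end{equation}
\end{lem}

\begin{proof}
Since $\log|e^tz_2|^2=2x+\log|z_2|^2$, we have $\sigma(T_tz)=e^{-2y}\sigma(z)$.
As $r\Delta\subseteq\Delta$ for $0<r\le1$, the first two assertions follow. For
$p<\infty$ the function $|f\circ T_t|^p$ is subharmonic on $B$, whence
\[
V(B)\,|f(T_tw)|^p\le\int_B|f\circ T_t|^p\,dV=|J(t)|^{-2}\int_{T_tB}|f|^p\,dV\,.
\]
For $p=\infty$ inequality \eqref{mean} is trivial.
\end{proof}

Because $\Delta$ lies in the right half-plane, the principal logarithm defines a
continuous function
\[
L(z)=\log\sigma(z)+i\log|z_2|^2
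\]
on $\cW$. It satisfies $e^{L(z)}=z_1$, so it is holomorphic, and $\Re L<\log2<1$.

\begin{lem}\label{example}
The function $F(z)=(z_1z_2)^{-1}\big(L(z)-1\big)^{-2}$ belongs to $A^2(\cW)$.
\end{lem}

\begin{proof}
Write $\log\sigma(z)=u+iv$ and $z_2=e^{\tau/2+i\theta}$. On $\cW$ we have
$u<\log2$, $|v|<\pi/2$ and $L=u+i(v+\tau)$, while
$|z_1z_2|^{-2}\,dV=\frac12\,du\,dv\,d\tau\,d\theta$. Hence
\[
\|F\|_{L^2}^2\le\pi\int_{-\infty}^{\log2}\int_{-\pi/2}^{\pi/2}\int_\bbR
\frac{d\tau\,dv\,du}{\big[(1-u)^2+(v+\tau)^2\big]^2}
=\frac{\pi^3}2\int_{-\infty}^{\log2}\frac{du}{(1-u)^3}<\infty\,.\qedhere
\]
\end{proof}

\section{Reduction to a function on the half-plane}

From now on $w\in\cW$ is fixed, and we set
\[
g(t)=J(t)\,K(T_tw,w)\,.
\]
By Lemma \ref{semigroup}, $g$ is holomorphic in a neighborhood of
$\overline{\bU}$. If $B\subseteq\cW$ is a ball with center $w$, then \eqref{mean}
gives
\begin{equation}\label{upper}
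|g(x+iy)|\le V(B)^{-1/p}\,e^{(1-2/p)(x-2y)}\,\|K_w\|_{L^p(T_{x+iy}B)}\,,
\qquad y\ge0\,.
\end{equation}
The case $p=2$ shows that $g$ is bounded on $\overline{\bU}$. The estimate in the
opposite direction is the main point.

\begin{prop}\label{lower}
There exists $c>0$ such that $|g(iy)|\ge c\,(1+y)^{-4}$ for all $y\ge0$.
\end{prop}

\begin{proof}
For real $t$, the transformation law of the Bergman kernel under the automorphism
$T_t$ reads $e^{2t}K(T_tz,T_t\zeta)=K(z,\zeta)$ for $z,\zeta\in\cW$. Choosing
$\zeta=T_{-t}w$, we may write it as
\begin{equation}\label{identity}
e^{2t}K(T_tz,w)=K(z,T_{-\overline t}\,w)\,.
\end{equation}
If $t\in\overline{\bU}$, then also $-\overline t\in\overline{\bU}$. Since $K$ is
antiholomorphic in its second argument, both sides of \eqref{identity} are
holomorphic in $t$ in a neighborhood of $\overline{\bU}$. They agree on $\bbR$,
hence on all of $\overline{\bU}$. Taking $t=iy$ and $z=T_{iy}w$ we obtain
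\[
\big|K(T_{2iy}w,w)\big|=K(T_{iy}w,T_{iy}w)\,.
\]

By the Cauchy--Schwarz inequality,
$|F(z)|^2=|\la F,K_z\ra|^2\le\|F\|_{L^2}^2\,K(z,z)$ for all $z\in\cW$. Moreover
$T_{iy}w=(e^{-2y}w_1,e^{iy}w_2)$ and $L(T_{iy}w)=L(w)-2y$. Therefore
\[
|g(2iy)|=e^{-4y}K(T_{iy}w,T_{iy}w)
\ge\frac{e^{-4y}\,|F(T_{iy}w)|^2}{\|F\|_{L^2}^2}
=\frac1{\|F\|_{L^2}^2\,|w_1w_2|^2\,|L(w)-1-2y|^4}\,.
\]
Replacing $y$ by $y/2$ gives the assertion.
\end{proof}

\section{Back to the Bergman projection}

We use two textbook facts.
\begin{itemize}
\item[(a)] {\em Jensen's inequality} \cite[Ch.~II, \S4]{Ga}. If $h$ is bounded and
continuous on $\overline{\bU}$ and holomorphic on $\bU$, then
\[
\log|h(i)|\le\frac1\pi\int_\bbR\frac{\log|h(x)|}{1+x^2}\,dx\,.
\]
\item[(b)] {\em Sobolev embedding} \cite[\S1.4.4]{Gr}. If $\Omega\subset\bbR^4$ is
a bounded Lipschitz domain and $s>0$, then $W^s(\Omega)\subseteq L^p(\Omega)$ for
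some $p>2$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi\in C_0^\infty(\cW)$ be real, radial about $w$, supported in a small ball
centered at $w$, and of integral $1$. The mean value property gives
$\la f,\chi\ra=f(w)$ for all $f\in A^2(\cW)$, that is, $\cP\chi=K_w$. Since $\chi$
belongs to every $W^s(\cW)$ and every $L^p(\cW)$, it remains to prove (i) and (ii).

\smallskip
(i) Suppose that $K_w\in L^p(\cW)$ with $p\neq2$. Applying \eqref{upper} with the
exponents $2$ and $p$, we find a constant $C$ such that
\[
\log|g(x)|\le C+\min\big\{0,\,(1-2/p)\,x\big\}\,,\qquad x\in\bbR\,.
\]
Thus the integral in (a) equals $-\infty$ for $h=g$, and so $g(i)=0$. This
contradicts Proposition \ref{lower}.

\smallskip
(ii) Suppose that $K_w\in L^p(\cW\cap U)$ with $p>2$. For integers $n$ we have
$T_{2\pi in}z=(e^{-4\pi n}z_1,z_2)$. Hence, if the ball $B$ is small enough,
$T_{2\pi in}B\subseteq\cW\cap U$ for all large $n$. For such $n$, Proposition
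\ref{lower} and \eqref{upper} give
\[
c\,(1+2\pi n)^{-4}\le|g(2\pi in)|\le C\,e^{-4\pi n(1-2/p)}
\]
with $C$ independent of $n$, which is impossible.

Finally, the defining function $\rho(z)=|z_1|^2-2\Re\sigma(z)$ of $\cW$ satisfies
$|\partial\rho/\partial z_1|=1$ on $\cA$, so $\partial\cW$ is smooth near
$(0,w_2)$. This point therefore has a neighborhood $U'\subseteq U$ for which
$\cW\cap U'$ is a bounded Lipschitz domain. If $K_w$ belonged to
$W^s(\cW\cap U)$ for some $s>0$, then by (b) it would belong to $L^p(\cW\cap U')$
for some $p>2$, and we have just ruled this out.
\end{proof}

\section{Concluding Remarks}

The argument for (i) shows more generally that
\[
A^2(\cW)\cap L^p(\cW)=\{0\}\qquad\text{for every }p\neq2\,.
\]
Indeed, let $f$ lie in this intersection, let $w\in\cW$, and put
$h(t)=J(t)f(T_tw)$. By \eqref{mean}, $h$ is bounded on $\overline{\bU}$ and decays
exponentially along a real half-line. Applying (a) to $t\mapsto h(\varepsilon t)$
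gives $h(i\varepsilon)=0$ for all $\varepsilon>0$, whence $f(w)=h(0)=0$. So no
nonzero function in the range of $\cP$ belongs to $L^p(\cW)$, although the
holomorphic functions in $L^p(\cW)$ form an infinite-dimensional space
\cite[\S2]{KMPS}.

Our method gives less information on $K$ than that of \cite{KPS}. It does not yield
the series representation of the kernel, its asymptotic expansion, or its
holomorphic extension across most of the boundary. Also, for a given $w$ it
exhibits a singularity of $K_w$ at $(0,w_2)$, whereas \cite{KPS} finds one at every
point of $\cA$. None of these finer results is needed for the irregularity of
$\cP$.

\begin{thebibliography}{KMPS}

\bibitem[Ba]{Ba} D.~E. Barrett, \emph{Behavior of the Bergman projection on the
Diederich--Forn\ae ss worm}, Acta Math. \textbf{168} (1992), 1--10.

\bibitem[Ch]{Ch} M.~Christ, \emph{Global $C^\infty$ irregularity of the
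$\overline\partial$-Neumann problem for worm domains}, J. Amer. Math. Soc.
\textbf{9} (1996), 1171--1185.

\bibitem[DF]{DF} K.~Diederich and J.~E. Forn\ae ss, \emph{Pseudoconvex domains: an
example with nontrivial Nebenh\"ulle}, Math. Ann. \textbf{225} (1977), 275--292.

\bibitem[Ga]{Ga} J.~B. Garnett, \emph{Bounded analytic functions}, Academic Press,
New York, 1981.

\bibitem[Gr]{Gr} P.~Grisvard, \emph{Elliptic problems in nonsmooth domains},
Pitman, Boston, 1985.

\bibitem[Ke]{Ke} N.~Kerzman, \emph{The Bergman kernel function. Differentiability
at the boundary}, Math. Ann. \textbf{195} (1972), 149--158.

\bibitem[Ki]{Ki} C.~O. Kiselman, \emph{A study of the Bergman projection in certain
Hartogs domains}, Proc. Sympos. Pure Math. \textbf{52}, Part 3 (1991), 219--231.

\bibitem[Kr]{Kr} S.~G. Krantz, \emph{Function theory of several complex variables},
2nd ed., AMS Chelsea, Providence, 2001.

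\bibitem[KMPS]{KMPS} S.~G. Krantz, A.~Monguzzi, M.~M. Peloso and C.~Stoppato,
\emph{Irregularity of the Bergman projection on smooth unbounded worm domains},
Mediterr. J. Math. \textbf{20} (2023), Paper No.~128; arXiv:2204.05111.

\bibitem[KPS]{KPS} S.~G. Krantz, M.~M. Peloso and C.~Stoppato, \emph{Bergman kernel
and projection on the unbounded Diederich--Forn\ae ss worm domain}, Ann. Sc. Norm.
Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 1153--1183; arXiv:1410.8490.
(Statement numbers refer to the journal version; the main result is Theorem~1 of
the preprint.)

\end{thebibliography}

\end{document}
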